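\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\title[Hypersurfaces with degenerate curvature]
{Intrinsic characterization of hypersurfaces of $\mathbb{R}^4$ with degenerate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agaoka and Hashinaga characterized the $3$-dimensional Riemannian manifolds that are locally hypersurfaces of $\R^4$, assuming that the determinant of the curvature operator vanishes nowhere. In this paper we remove this assumption in two ways. For an arbitrary smooth metric, we give an explicit necessary and sufficient condition for local embeddability at each point of an open dense subset. It involves at most four derivatives of the curvature, and its degenerate part extends to all dimensions and all space forms. For a real analytic metric whose determinant is not identically zero, we give a condition valid at every point: a $C^{1,1}$ embedding exists if and only if Rivertz's equalities and a quantitative form of the Weise--Thomas inequality hold. The embedding can then be taken analytic wherever the curvature tensor is non-zero. Examples show that these statements are sharp in several respects.
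\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^m,g)$ is locally isometric to a hypersurface of $\R^{m+1}$ exactly when it carries a symmetric $2$-tensor field $\alpha$ solving the Gauss and Codazzi equations. It is a classical problem to eliminate $\alpha$ and to express this property through the curvature $R$ alone. Thomas \cite{T} treated it when the type number, i.e., the rank of $\alpha$, is at least three, and remarked that type number two requires different methods (see also \cite{Mt}).

For $m=3$ we put
$$
\Rt=\begin{pmatrix}
R_{1212} & R_{1213} & R_{1223}\\
R_{1213} & R_{1313} & R_{1323}\\
R_{1223} & R_{1323} & R_{2323}
\end{pmatrix},\qquad |\Rt|=\det \Rt .
$$
A hypersurface of $\R^4$ satisfies the inequality $|\Rt|\geq 0$ of Weise \cite{W} and Thomas. It also satisfies six polynomial equalities $r_1=\cdots=r_6=0$ in $R$ and $\nabla R$, due to Rivertz \cite{R} and listed in \cite[\S 1]{AH}. Agaoka and Hashinaga \cite{AH} proved that these conditions are sufficient if $|\Rt|\neq0$ everywhere. An earlier criterion for positive sectional curvature is due to Li and Weinstein \cite{LW}.

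Two situations are left open by this result. The first is that $|\Rt|$ vanishes on an open set. There the two conditions are of no help: if $\rank\Rt\le1$, they hold automatically, because the coefficients of $\nabla R$ in $r_1,\dots,r_6$ are multiples of $2\times2$ minors of $\Rt$. The second is that $|\Rt|$ has zeros without vanishing identically, as happens on every closed non-convex hypersurface. We treat both situations. Metrics and embeddings are of class $C^\infty$ unless another class is specified, and we call $M^3$ \textit{embeddable at $p$} if some neighborhood of $p$ can be isometrically embedded into $\R^4$.

\medskip

We first define the quantities that replace Rivertz's polynomials. Suppose that $\rank\Rt=1$ on an open set. Let $X_3$ be a local unit vector field with $R(X_3,\cdot)=0$, and put $D=X_3^\perp$. Let $J$ be the trace-free part of the endomorphism $X\mapsto-\nabla_XX_3$ of $D$. Where $J\neq0$, choose a section $X_1$ of $D$ such that $X_1$ and $X_2:=JX_1$ are independent, and put
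$$
\delta=-\det J,\qquad \kappa=R(X_1,X_2,X_1,X_2),\qquad
\nabla_{X_i}X_j=\sum_l\Gamma_{ij}^lX_l .
$$
We introduce the following linear and quadratic forms in two variables $x,y$:
\begin{equation}\label{forms}
\begin{aligned}
N&=\delta x^2-y^2,\qquad
n_i=\frac{X_i\kappa}{2\kappa}\,N-\frac{X_i\delta}{2}\,x^2\quad(i=1,2),\\
L_1&=(\Gamma_{12}^1-2\Gamma_{21}^1+\delta\Gamma_{11}^2)x
+(\Gamma_{11}^1+\Gamma_{12}^2-2\Gamma_{21}^2)y,\\
L_2&=(2\delta\Gamma_{12}^2-\delta\Gamma_{21}^2-\Gamma_{22}^1-X_1\delta)x
+(2\Gamma_{12}^1-\Gamma_{21}^1-\Gamma_{22}^2)y,\\
q_1&=n_2+\delta xL_1-yL_2,\qquad q_2=n_1+yL_1-xL_2,\\
q_3&=N+(\delta\Gamma_{31}^2+\Gamma_{32}^1)x^2
+(\Gamma_{32}^2-\Gamma_{31}^1)xy-2\Gamma_{31}^2y^2 .
\end{aligned}
\end{equation}
A real ratio $(x:y)$ is called \textit{admissible} if $\kappa N(x,y)>0$.

Where $\delta$ vanishes identically, we put
$$
\gamma=\Gamma_{22}^1,\qquad
\varepsilon=\frac{X_2\kappa}{2\kappa}+2\Gamma_{12}^1-\Gamma_{21}^1-\Gamma_{22}^2 .
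$$
Where $\delta\neq0$, we put $P_1=q_1/\delta$, $P_2=q_2$, $P_3=q_3$, and define the quadratic forms
\begin{equation}\label{QW}
\begin{aligned}
Q&=X_1P_2-X_2P_1-\sum_l(\Gamma_{12}^l-\Gamma_{21}^l)P_l+\{P_1,P_2\},\\
Q_i&=X_iQ+\{P_i,Q\},\qquad W_i=\{Q,Q_i\}\qquad(i=1,2).
\end{aligned}
\end{equation}
Here vector fields act on the coefficients, and $\{f,h\}=\frac12(f_xh_y-f_yh_x)$. We write $\disc$ for the discriminant. No differential equation has to be solved to obtain these quantities, and the curvature is differentiated at most four times.

Our main theorem is the following.

\begin{thm}\label{Main}
Let $(M^3,g)$ be an arbitrary Riemannian manifold. The points $p$ having a neighborhood on which one of the hypotheses below holds everywhere form an open dense subset of $M^3$. At such a point, embeddability is decided as follows.

\smallskip
$(1)$ If $\rank\Rt=3$, then $M^3$ is embeddable at $p$ if and only if $|\Rt|>0$ and $r_1=\cdots=r_6=0$ near $p$. It is not embeddable if $\rank\Rt=2$, and it is embeddable if $\Rt=0$.

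\smallskip
\noindent In the remaining cases $\rank\Rt=1$.

\smallskip
$(2)$ If $J=0$, then $M^3$ is embeddable at $p$.

$(3)$ If $J\ne0$, $\delta=0$ and $\gamma=0$, then $M^3$ is embeddable at $p$ if and only if $\kappa<0$ and $\varepsilon=0$ near $p$.

$(4)$ If $J\ne0$, $\delta=0$ and $\gamma\ne0$, then $M^3$ is embeddable at $p$ if and only if $\kappa<0$ and $\varepsilon X_2\gamma-\gamma X_2\varepsilon=q_2(\varepsilon,\gamma)$ near $p$.

$(5)$ If $\delta\neq0$ and $Q=0$, then $M^3$ is embeddable at $p$ if and only if $\delta>0$ or $\kappa<0$.

$(6)$ If $\delta\neq0$, $Q\neq0$ and $W_1=W_2=0$, then $M^3$ is embeddable at $p$ if and only if $Q$ has an admissible zero at $p$.

$(7)$ If $\delta\neq0$ and $(W_1,W_2)\neq(0,0)$, then $M^3$ is embeddable at $p$ if and only if, on some neighborhood of $p$, the forms $Q,Q_1,Q_2$ have a common admissible zero at every point and $\disc Q\neq0$ on a dense subset.
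\end{thm}

Part (1) is the theorem of \cite{AH} together with two elementary facts; our contribution is the rest. The passage to an open dense subset cannot be avoided. Example~\ref{ExSmooth} shows that no pointwise condition on $R$ and all its derivatives characterizes embeddability at every point of a smooth manifold.

For analytic metrics, however, we can cross the zero set of $|\Rt|$. We denote by $\adj$ the adjugate of a matrix.

\begin{thm}\label{Analytic}
Let $(M^3,g)$ be a connected, simply connected, real analytic Riemannian manifold with $|\Rt|\not\equiv0$. There exists an isometric immersion $f:M^3\to\R^4$ of class $C^{1,1}_{\rm loc}$ if and only if $r_1=\cdots=r_6=0$ and each point has a neighborhood on which
\begin{equation}\label{ineq}
\|\adj\Rt\|^2\leq c_0\,|\Rt|
\end{equation}
for some constant $c_0>0$. In this case $f$ can be chosen real analytic on the set $\{R\neq0\}$. In particular, if $R$ vanishes nowhere, the same conditions are necessary and sufficient for the existence of an analytic isometric immersion.
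\end{thm}

Where $|\Rt|\ne0$, the inequality \eqref{ineq} only says that $|\Rt|>0$. For compact simply connected analytic manifolds, the theorem yields a characterization with no hypothesis on the curvature (Corollary~\ref{Compact}). The two theorems do not decide the points outside the open dense subset when the metric is merely smooth, or is analytic with $|\Rt|\equiv0$.

\medskip

Theorem~\ref{Main} is close to the following earlier work. Sbrana \cite{S} and Cartan \cite{C} classified the deformations of a \textit{given} hypersurface of type number two; see Dajczer, Florit and Tojeiro \cite{DFT}. The division into cases according to $J$, and the idea of a first order system with a quadratic integrability condition, come from that theory. Three-dimensional hypersurfaces of type number two were studied intrinsically, in adapted coordinates, by Boeckx, Kowalski and Vanhecke \cite{BKV} and by H\'ajkov\'a, Kowalski and Sekizawa \cite{HKS}. See also Yanenko's memoir \cite{Y} on the embedding problem. We have not compared our formulas with the full texts of these three works, and individual cases may have counterparts there. Florit and de Freitas \cite{FF} determined which hyperbolic rank two submanifolds of codimension two are isometric to hypersurfaces. The point of Theorem~\ref{Main} is that it starts from an arbitrary metric, and ends in every case with explicit conditions of bounded order that are proved to be sufficient. We know of no earlier result of the type of Theorem~\ref{Analytic}.

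The paper is arranged as follows. In \S2 we collect the known results that we use. In \S3 we reduce the Gauss and Codazzi equations to a system for one ratio $(x:y)$, and show that the Codazzi equation propagates along the nullity of $R$. In \S4 we prove Theorem~\ref{Main}, and state its extension to higher dimensions and space forms. In \S5 we prove Theorem~\ref{Analytic} by means of a removable singularity theorem. Examples are given in \S6.

\section{Basic facts and known results}

We use the convention $R_{ijkl}=-g(R(X_i,X_j)X_k,X_l)$. For a symmetric $2$-tensor field $\alpha$, we define $A$ and $\Theta$ by
$$
g(AX,Y)=\alpha(X,Y),\qquad \Theta(X,Y)=(\nabla_XA)Y-(\nabla_YA)X .
$$
For $c\in\R$, we put $R^c_{ijkl}=R_{ijkl}-c(g_{ik}g_{jl}-g_{il}g_{jk})$.

\begin{thm}[see \cite{DT}]\label{FT}
A neighborhood of $p\in M^m$ can be isometrically embedded into the $(m+1)$-dimensional space of constant curvature $c$ if and only if, near $p$, some $\alpha$ satisfies the Gauss equation $R^c_{ijkl}=\alpha_{ik}\alpha_{jl}-\alpha_{il}\alpha_{jk}$ and the Codazzi equation $\Theta=0$.
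\end{thm}

We regard $R^c$ as a symmetric operator on $\wedge^2TM$. The Gauss equation then reads $R^c=\wedge^2A$, and so
\begin{equation}\label{rank}
\rank R^c=\binom{\rank A}{2}.
\end{equation}
For $m=3$, $c=0$ and an orthonormal frame, let $G$ be the matrix of $R$ in the basis $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$. It is conjugate to $\Rt$ by a signed permutation matrix. The Gauss equation becomes $G=\adj A$, and it implies
\begin{equation}\label{adj}
\det G=(\det A)^2,\qquad \adj G=(\det A)A .
\end{equation}

\begin{thm}[{\cite[Theorem 2.3, Propositions 3.1 and 4.2]{AH}}]\label{AHthm}
Let $m=3$ and $c=0$. On an open set where $|\Rt|>0$, the solutions of the Gauss equation at each point are $\pm A_0$, where $A_0=\adj G/\sqrt{\det G}$. The field $A_0$ satisfies the Codazzi equation if and only if $r_1=\cdots=r_6=0$.
\end{thm}

We also use the following standard facts.

\smallskip
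(F1) A smooth quasilinear system $\partial_2v=B(u,v)\partial_1v+b(u,v)$ for two functions of two variables has a smooth local solution with $v(0)=v_0$, provided that the eigenvalues of $B(0,v_0)$ are distinct. Such a system is strictly hyperbolic or elliptic; see \cite[Chapters 14 and 16]{Ta}.

\smallskip
(F2) Let $\Phi$ be a matrix-valued $1$-form with bounded measurable coefficients on a ball, with $d\Phi+\Phi\wedge\Phi=0$ in the sense of distributions. Then $dF=F\Phi$ has a unique locally Lipschitz solution with a given value at one point (Mardare \cite{Ma}).

\smallskip
(F3) Consider the equation $r_{\bar z}=\mu r_z+h$ on a disc, where $\mu,h\in L^\infty$ and $\|\mu\|_\infty<1$. It has a locally H\"older continuous solution in $W^{1,2}_{\rm loc}$. For $h=0$, there is a quasiconformal homeomorphism $\zeta$ of the plane such that the $W^{1,2}_{\rm loc}$ solutions on any subdomain are the holomorphic functions of $\zeta$; the map $\zeta$ is locally H\"older continuous. If $\mu,h\in C^{n,\beta}$ with $n\ge0$ and $0<\beta<1$, then all $W^{1,2}_{\rm loc}$ solutions belong to $C^{n+1,\beta}_{\rm loc}$. See \cite[Chapters 5 and 15]{AIM}.

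\smallskip
(F4) The ring of real analytic germs at $0\in\R^3$ is factorial. The common zero set of germs without a common factor has dimension at most one. A one-dimensional analytic set is, near $0$, a finite union of analytically parametrized arcs issuing from $0$. A quotient of analytic germs that extends to a $C^\infty$ germ is analytic, because divisibility of convergent power series can be tested in the ring of formal series. See \cite{Ml}, \cite{Na}.

\section{The Gauss and Codazzi equations for curvature of rank one}

In this section and in \S\S4.1--4.3, we allow any $m\geq3$ and any $c$, since this costs nothing. We assume that $\rank R^c=1$ everywhere, and we work locally.

\subsection{The nullity distribution}
We can write $R^c=k\,\omega\otimes\omega$ with $k\neq0$ and a unit $2$-form $\omega$. The first Bianchi identity gives $\omega\wedge\omega=0$. Hence $\omega$ is the area form of a plane field $D$, and $\Delta=D^\perp$ is the nullity of $R^c$. The letters $S,T$ always denote sections of $\Delta$. The \textit{splitting tensor} $C_T:D\to D$ is defined by $C_TX=-(\nabla_XT)^D$. The next lemma is well known (cf.\ \cite{DT}); we include the short proof.

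\begin{lem}\label{Null}
The distributions $\Delta$ and $D$ are parallel in the directions of $\Delta$. In particular $\Delta$ is integrable. Moreover
\begin{equation}\label{Ricc}
Tk=k\tr C_T,\qquad
\nabla_S(C_T)=C_TC_S+C_{\nabla_ST}+c\,g(S,T)I .
\end{equation}
\end{lem}

\begin{proof}
The second Bianchi identity reads $d(k\omega)\otimes\omega+k\omega\wedge\nabla\omega=0$. Since $\nabla_X\omega\perp\omega$, the two terms vanish separately. Evaluating the second on $T$ and a basis of $D$, we get $\nabla_T\omega=0$, which is the first assertion. Then $\mathcal L_T\omega=-(\tr C_T)\omega$ on $D$. As $\mathcal L_T(k\omega)=\iota_Td(k\omega)=0$, the formula for $Tk$ follows. The last formula is the $D$-component of $R(S,X)T=-c\,g(S,T)X$ for $X\in D$, where we use $[S,X]^D=\nabla_SX+C_SX$.
\end{proof}

By \eqref{rank}, the Gauss equation is equivalent to
\begin{equation}\label{Gauss}
A\Delta=0,\qquad \det(A|_D)=k .
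\end{equation}
If $A\Delta=0$, then $\Theta(S,T)=0$ and $\Theta(T,X)=(\nabla_TA-AC_T)X$ for $X\in D$. So the condition $\Theta(\Delta,\cdot)=0$ means
\begin{equation}\label{NC}
\nabla_TA=AC_T\quad\text{on $D$, for all $T$}.
\end{equation}
For symmetric $A$, this forces
\begin{equation}\label{Sym}
AC_T\ \text{ is symmetric for all $T$}.
\end{equation}
For $X,Y\in D$, we have $g(\Theta(X,Y),T)=g(AY,C_TX)-g(AX,C_TY)$, which vanishes under \eqref{Sym}. Consequently, once \eqref{Gauss} and \eqref{NC} hold, $\Theta$ vanishes at a point if and only if
\begin{equation}\label{HC}
g(\Theta(X_1,X_2),X_j)=0\qquad(j=1,2)
\end{equation}
at that point, for a basis $X_1,X_2$ of $D$.

\subsection{Propagation of the Codazzi equation}
Let $\mathcal J$ be the space of trace-free parts of all $C_T$. For $m=3$, it is spanned by $J$.

\begin{prop}\label{Prop}
$(1)$ Let a symmetric $A$ satisfy \eqref{Gauss} and \eqref{NC}. If $\Theta$ vanishes at a point, then it vanishes along the leaf of $\Delta$ through that point.

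$(2)$ Assume that $\dim\mathcal J$ is constant and at most one. Let $\Sigma$ be a surface transversal to $\Delta$. Every symmetric $A$ given along $\Sigma$ and satisfying \eqref{Gauss} and \eqref{Sym} extends locally to a symmetric solution of \eqref{Gauss} and \eqref{NC}.
\end{prop}

\begin{proof}
Take a coordinate cube $(u_1,u_2,t_3,\dots,t_m)$ in which the leaves are given by $u={\rm const}$ and, in (2), $\Sigma=\{t=0\}$. Put $U_i=\partial/\partial u_i$ and $T=\partial/\partial t_a$. For any field $A:TM\to D$ with $A\Delta=0$, we have
$$
\Theta(T,U_i)=\nabla_T(AU_i),\qquad
\Theta(U_1,U_2)=\nabla_{U_1}(AU_2)-\nabla_{U_2}(AU_1).
$$
Thus \eqref{NC} says that $AU_1$ and $AU_2$ are parallel along the leaves.

(1) We obtain
\begin{align*}
\nabla_T(\Theta(U_1,U_2))&=R(T,U_1)AU_2-R(T,U_2)AU_1\\
&=c\,(\alpha(U_2,U_1)-\alpha(U_1,U_2))T=0 ,
\end{align*}
and $\Theta(U_1,U_2)$ is the only component of $\Theta$ that can be non-zero.

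(2) Since $R(S,T)X=0$ for $X\in D$, the bundle $D$ is flat along each leaf. We extend $AU_i$ from $\Sigma$ by parallel transport along the leaves and put $A\Delta=0$. Then \eqref{NC} holds. It gives $T\det(A|_D)=\det(A|_D)\tr C_T$, so \eqref{Gauss} follows from \eqref{Ricc}.

It remains to prove the symmetry. The square of a trace-free $2\times2$ matrix is a scalar. Hence $\mathcal A=\R I\oplus\mathcal J$ is a bundle of algebras, and by \eqref{Ricc} it is parallel along the leaves. The bundle
$$
\mathcal E=\{B\in{\rm End}\,D\mid BC\text{ is symmetric for all }C\in\mathcal A\}
$$
is therefore parallel along the leaves and stable under right multiplication by $C_T$. So the linear equation \eqref{NC} preserves $\mathcal E$. Since $A|_D\in\mathcal E$ along $\Sigma$, this holds everywhere.
\end{proof}

\subsection{Reduction to one unknown}
Assume now $\dim\mathcal J=1$. Let $J$ span $\mathcal J$, take $X_1$ and $X_2=JX_1$ as in \S1, and let $X_3,\dots,X_m$ be a frame of $\Delta$. Write $C_{X_a}=\lambda_aI+\mu_aJ$ for $a\geq3$. We use \eqref{forms} with $\kappa=R^c_{1212}$, replacing its last line by
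\begin{equation}\label{qa}
q_a=\mu_aN+(\delta\Gamma_{a1}^2+\Gamma_{a2}^1)x^2
+(\Gamma_{a2}^2-\Gamma_{a1}^1)xy-2\Gamma_{a1}^2y^2\qquad(a\geq3).
\end{equation}
In the situation of \S1 we have $\mu_3=1$, so that the definitions agree.

Since $JX_2=\delta X_1$, the condition \eqref{Sym} means $\alpha_{22}=\delta\alpha_{11}$. Hence the solutions of \eqref{Gauss} and \eqref{Sym} are
\begin{equation}\label{xy}
\alpha(\Delta,\cdot)=0,\quad
\alpha_{11}=x,\quad\alpha_{12}=y,\quad\alpha_{22}=\delta x,\qquad N(x,y)=\kappa .
\end{equation}
Up to sign, they correspond bijectively to the admissible ratios $(x:y)$.

\begin{prop}\label{Red}
Let $\alpha$ be a field of the form \eqref{xy}, and put $\theta=x\,dy-y\,dx$. At each point, \eqref{NC} is equivalent to
\begin{equation}\label{E0}
\theta(X_a)=q_a(x,y)\qquad(a\geq3),
\end{equation}
and \eqref{HC} is equivalent to
\begin{equation}\label{E12}
\delta\,\theta(X_1)=q_1(x,y),\qquad \theta(X_2)=q_2(x,y).
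\end{equation}
\end{prop}

\begin{proof}
The left hand sides of \eqref{HC} are
$$
E_j=X_1\alpha_{2j}-X_2\alpha_{1j}
-\sum_{l=1}^2\bigl((\Gamma_{12}^l-\Gamma_{21}^l)\alpha_{lj}
+\Gamma_{1j}^l\alpha_{2l}-\Gamma_{2j}^l\alpha_{1l}\bigr).
$$
Substituting \eqref{xy}, we find
$$
E_1=X_1y-X_2x-L_1,\qquad E_2=\delta X_1x-X_2y-L_2 .
$$
Differentiation of $N(x,y)=\kappa$ gives $\delta xX_ix-yX_iy=n_i$. Therefore
$$
\delta xE_1-yE_2=\delta\,\theta(X_1)-q_1,\qquad
yE_1-xE_2=\theta(X_2)-q_2 .
$$
This linear substitution has determinant $-\kappa\neq0$, which proves the second assertion.

For $T=X_a$, the endomorphism $B=\nabla_TA-AC_T$ of $D$ lies in $\mathcal E$. Hence the matrix $(g(BX_i,X_j))$ has entries $E_3,E_4,E_4,\delta E_3$, where
\begin{align*}
E_3&=X_ax-(2\Gamma_{a1}^1+\lambda_a)x-(2\Gamma_{a1}^2+\mu_a)y,\\
E_4&=X_ay-(\delta\Gamma_{a1}^2+\Gamma_{a2}^1+\delta\mu_a)x
-(\Gamma_{a1}^1+\Gamma_{a2}^2+\lambda_a)y .
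\end{align*}
By \eqref{Gauss} and \eqref{Ricc}, we have $\tr((A|_D)^{-1}B)=0$, that is, $\delta xE_3-yE_4=0$. On the other hand, $xE_4-yE_3=\theta(X_a)-q_a$. Since $\kappa\neq0$, the first assertion follows.
\end{proof}

If $(x,y)$ is multiplied by a function $\rho$, both sides of \eqref{E0} and \eqref{E12} are multiplied by $\rho^2$. Thus these are equations for the ratio. By Theorem~\ref{FT}, \textit{$M$ is embeddable at $p$ if and only if they have a smooth admissible solution $(x:y)$ near $p$.}

\section{Proof of the main theorem}

Every non-empty open set has a non-empty open subset on which $\rank\Rt$ is constant. Likewise, it has one on which a given continuous tensor vanishes either identically or nowhere. Applying this successively to $J$, $\delta$, and then to $\gamma$ or to $Q$ and $(W_1,W_2)$, we obtain the density asserted in Theorem~\ref{Main}. Part (1) follows from Theorems~\ref{FT} and \ref{AHthm} together with \eqref{rank} and \eqref{adj}. We divide the rest into three cases.

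\subsection{The case $\mathcal J=0$}
For sections $X,Y$ of $D$, we have $g([X,Y],T)=g(Y,C_TX)-g(X,C_TY)=0$. Hence $D$ has an integral surface $\Sigma$ through $p$. Along $\Sigma$, the equation \eqref{HC} is the Codazzi equation of $\alpha|_\Sigma$ for the induced metric.

Take coordinates on $\Sigma$. Then \eqref{Gauss} reads $\alpha_{11}\alpha_{22}-\alpha_{12}^2=\kappa_0$ with $\kappa_0\neq0$. We put $\alpha_{11}=x\neq0$, $\alpha_{12}=y$ and $\alpha_{22}=(\kappa_0+y^2)/x$. The Codazzi equation becomes
$$
\partial_2\begin{pmatrix}x\\y\end{pmatrix}
=\begin{pmatrix}0&1\\-(\kappa_0+y^2)/x^2&2y/x\end{pmatrix}
\partial_1\begin{pmatrix}x\\y\end{pmatrix}+(\text{terms of order zero}).
$$
The eigenvalues $(y\pm\sqrt{-\kappa_0})/x$ are distinct, so (F1) gives a local solution on $\Sigma$. The condition \eqref{Sym} is vacuous. By Proposition~\ref{Prop}, the solution extends to a solution of the Gauss and Codazzi equations near $p$. This proves (2).

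\subsection{The case $J\neq0$, $\delta=0$}
Here $N=-y^2$, so a ratio is admissible if and only if $\kappa<0$ and $y\neq0$. From \eqref{forms} we get $q_1=y(\gamma x-\varepsilon y)$. In terms of $\sigma=x/y$, the equations \eqref{E12} and \eqref{E0} are
\begin{equation}\label{par}
\gamma\sigma=\varepsilon,\qquad X_2\sigma=-q_2(\sigma,1),\qquad
X_a\sigma=-q_a(\sigma,1)\quad(a\geq3).
\end{equation}
The necessity of the conditions in (3) and (4) is now clear.

Assume the conditions in (3). Let $\Sigma$ be the surface swept out by the flow of $X_2$ from the integral curve of $X_1$ through $p$. The second equation of \eqref{par} is an ordinary differential equation on $\Sigma$. We solve it, and extend the corresponding $\alpha$ by Proposition~\ref{Prop} (2). The first equation is trivially satisfied. Hence $\Theta=0$ along $\Sigma$, and then near $p$ by Proposition~\ref{Prop} (1).

Assume the conditions in (4). They say that $\sigma=\varepsilon/\gamma$ satisfies the first two equations of \eqref{par}. We show that it satisfies the third at any point $o$ near $p$. Take a surface $\Sigma$ through $o$ with $T_o\Sigma=D_o$. By Proposition~\ref{Prop} (2), $\sigma|_\Sigma$ extends to a solution $\sigma'$ of the third equation. At $o$ we have $\sigma'=\sigma$ and $X_2\sigma'=X_2\sigma$. So the tensor $\Theta$ belonging to $\sigma'$ vanishes at $o$, and hence along the leaf through $o$. The first equation of \eqref{par} then gives $\sigma'=\sigma$ along this leaf. Thus $X_a\sigma=X_a\sigma'=-q_a(\sigma,1)$ at $o$, which proves (4).

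\subsection{The case $\delta\neq0$}
Put $P_a=q_a$ for $a\geq3$, and let $P$ be the $1$-form with values in quadratic forms such that $P(X_l)=P_l$. Our system is $\theta=P(x,y)$. In the chart $\tau=y/x$, it is the Riccati system
$$
\eta:=d\tau-P(1,\tau)=0 .
$$
The substitution $(x,y)\mapsto(y,-x)$ preserves $\theta$ and $\{\,,\}$, so local calculations may always be made in this chart.

We identify a quadratic form $f$ with the vector field $f(1,\tau)\partial_\tau$, which is smooth on all of $\R P^1$. Since $\{f,h\}=fh_\tau-f_\tau h$ at $(1,\tau)$, the bracket $\{\,,\}$ is the Lie bracket. The fields $\widehat X=X+P(X)$ span a connection on $M\times\R P^1$, whose horizontal sections are the solutions of our system. Its curvature is
$$
\Omega(X,Y)=[\widehat X,\widehat Y]-\widehat{[X,Y]}
=XP(Y)-YP(X)-P([X,Y])+\{P(X),P(Y)\}.
$$
We put $Q_X=[\widehat X,Q]=XQ+\{P(X),Q\}$. Then $Q=\Omega(X_1,X_2)$ and $Q_i=Q_{X_i}$.

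We need two identities, both of which follow from the chain rule. For any function $\tau$ on $M$,
\begin{equation}\label{deta}
d\eta=-\Omega(1,\tau)\quad\text{at the points where $\eta=0$}.
\end{equation}
If $Q(1,\tau)$ vanishes identically, then
\begin{equation}\label{QX}
Q_X(1,\tau)=-(\partial_\tau Q)(1,\tau)\,\eta(X).
\end{equation}

The following lemma shows that the nullity directions produce no integrability condition.

\begin{lem}\label{Flat}
On an open set where admissible ratios exist, $\Omega(T,\cdot)=0$, and $Q_T$ is a multiple of $Q$.
\end{lem}

\begin{proof}
Fix a point $o$, an admissible value $\tau_0$ at $o$, and a surface $\Sigma$ with $T_o\Sigma=D_o$. Choose a function $\tau$ on $\Sigma$ with $\tau=\tau_0$ and $X_i\tau=P_i(1,\tau_0)$ at $o$, for $i=1,2$. Extend it by Proposition~\ref{Prop} (2). Then $\eta(T)=0$ identically, and $\eta=0$ at $o$. By Proposition~\ref{Prop} (1), $\eta$ vanishes at all points of the leaf through $o$. Hence
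$$
d\eta(T,X)=T\eta(X)-X\eta(T)-\eta([T,X])=0
$$
at $o$, and \eqref{deta} gives $\Omega(T,X)(1,\tau_0)=0$. As $\tau_0$ ranges over an open set, $\Omega(T,X)=0$.

Thus $[\widehat T,\widehat X]=\widehat{[T,X]}$ for all $X$, and the Jacobi identity yields
$$
Q_T=\Omega([T,X_1],X_2)+\Omega(X_1,[T,X_2]).
$$
By the first part, every value of $\Omega$ is a multiple of $Q$.
\end{proof}

By \eqref{deta} and \eqref{QX}, any solution is a common zero of $Q,Q_1,Q_2$. We now prove the last three parts of the theorem.

\medskip
{\it Proof of $(5)$.}
Admissible ratios exist if and only if $\delta>0$ or $\kappa<0$. In that case $\Omega=0$ by Lemma~\ref{Flat}. By Frobenius' theorem, there is a solution with any given admissible value at $p$, and it stays admissible near $p$.

\medskip
{\it Proof of $(6)$.}
Only the sufficiency remains. Since $Q\neq0$, the equality $W_i=0$ means that $Q_i$ is a multiple of $Q$. With Lemma~\ref{Flat}, every $Q_X$ is a smooth multiple of $Q$. Hence parallel transport preserves the zero set of $Q$ in $M\times\R P^1$. This set has at most two points in each fiber. So the transport of an admissible zero at $p$ does not change under a homotopy of the path with fixed end points. On a small ball around $p$, it defines a smooth admissible horizontal section.

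\medskip
{\it Proof of $(7)$.}
Assume the stated conditions. If a linear form $\ell$ divides both $Q$ and $Q_i$, then $W_i$ is a multiple of $\ell^2$. Hence the common zero $\tau$ is the double zero of a non-vanishing $W_i$. In particular, it is unique and smooth. By Lemma~\ref{Flat}, $Q_X(1,\tau)=0$ for all $X$. Then \eqref{QX} shows that $\eta=0$ wherever $\disc Q\neq0$, and so everywhere by continuity.

Conversely, let $\tau$ be an admissible solution, and suppose that $\disc Q=0$ on an open set. There we have $Q(1,t)=\rho\,(t-\tau)^2$ for a function $\rho$, and
$$
Q_i(1,t)=2\rho\,(t-\tau)\bigl(P_i(1,t)-X_i\tau\bigr)
+\bigl(X_i\rho-\rho\,\partial_tP_i(1,t)\bigr)(t-\tau)^2 .
$$
Since $X_i\tau=P_i(1,\tau)$, this polynomial of degree at most two is divisible by $(t-\tau)^2$. Thus $W_1=W_2=0$, contrary to the hypothesis. The proof of Theorem~\ref{Main} is complete. \hfill$\Box$

\begin{rem}
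The existence of a common zero in (7) amounts to the three polynomial equalities
$$
\disc W_1=\disc W_2=\disc(W_1+W_2)=0 ,
$$
which here play the role of Rivertz's. They are necessary by the above proof. For the converse, note that $\disc$ is a Lorentzian form on the space of binary quadratic forms. With respect to it, $\{f,h\}$ is orthogonal to $f$ and $h$, and $f\perp\ell^2$ means that $\ell$ divides $f$. The equalities say that $W_1,W_2$ span a null line $\R\ell^2$, and then $\ell$ divides $Q,Q_1,Q_2$. If $W_i=w_0x^2+2w_1xy+w_2y^2\neq0$, the common zero is admissible if and only if $\kappa(\delta w_2-w_0)(w_0+w_2)>0$.
\end{rem}

\subsection{Higher dimensions and space forms}
If $\rank R^c\geq2$, any solution of the Gauss equation has rank at least three, which is the situation of \cite{T} and \cite{AH}. The remaining non-trivial case is covered by the next theorem.

\begin{thm}\label{General}
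Let $m\geq3$ and $c\in\R$. Assume that $\rank R^c=1$ and that $d=\dim\mathcal J$ is constant near $p$. Embeddability at $p$ into the $(m+1)$-dimensional space of constant curvature $c$ is decided as follows.

$(1)$ $M^m$ is embeddable if $d=0$, and is not embeddable if $d=3$.

$(2)$ If $d=1$, parts $(3)$--$(7)$ of Theorem~\ref{Main} hold, with the notation of \S$3.3$ and with $l$ running from $1$ to $m$ in \eqref{QW}.

$(3)$ If $d=2$, let $K$ be the commutator of a basis of $\mathcal J$, extended by zero on $\Delta$. Then $M^m$ is embeddable if and only if, near $p$, we have $k\det K>0$ and the tensor $\sqrt{k/\det K}\;\omega(K\cdot,\cdot)$ satisfies the Codazzi equation.
\end{thm}

\begin{proof}
The cases $d=0,1$ were proved above. Every symmetric form on $D$ equals $\omega(B\cdot,\cdot)$ for a unique trace-free $B$, and its determinant is $\det B$. The condition \eqref{Sym} means that $\tr(BJ)=0$ for all $J\in\mathcal J$. If $d=3$, this gives $B=0$, contrary to \eqref{Gauss}. If $d=2$, it gives $B\in\R K$, and \eqref{Gauss} determines the factor up to sign.
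\end{proof}

The algebraic consequences of $d=2$ and $d=3$ used here are known; see \cite{FF}.

\section{Proof of Theorem~\ref{Analytic}}

From now on $m=3$ and $c=0$. The proof has three steps.

\smallskip
(A) We show that a bounded solution of a two-dimensional system of Gauss--Codazzi type has no isolated singularity.

(B) We prove the characterization in the class $C^{1,1}$. It produces a bounded shape operator which is analytic outside a set of dimension at most one.

(C) We apply (A) to remove this set where $R\ne0$.

\subsection{Removal of isolated singularities}

\begin{lem}\label{Rem}
Near $0\in\R^2$, let $Y_1,Y_2$ be a smooth frame, let $k$ be a smooth function without zeros, and let $\Lambda_1,\Lambda_2$ be linear forms on symmetric $2\times2$ matrices with smooth coefficients. Let $a=(a_{ij})$ be a smooth bounded symmetric matrix on a punctured neighborhood of $0$, satisfying
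\begin{equation}\label{2D}
\det a=k,\qquad Y_1a_{2j}-Y_2a_{1j}=\Lambda_j(a)\quad(j=1,2).
\end{equation}
Then $a$ extends smoothly to $0$.
\end{lem}

\begin{proof}
We take the asymptotic directions as unknowns, as in the method of Rozhdestvenskii and Poznyak for negatively curved surfaces (see \cite{HH}). Choose coordinates $u=(u_1,u_2)$ with $Y_i=\partial_i$ at $0$. For $v,w\in\mathbb C^2$, put
$$
Y_v=v_1Y_1+v_2Y_2,\quad \Lambda_v=v_1\Lambda_1+v_2\Lambda_2,\quad
v\wedge w=v_1w_2-v_2w_1 .
$$
Let $v,w$ be independent local null vector fields of $a$. Then $a(v,w)=s\,v\wedge w$ with $s^2=-k$. Note that $a$ is determined by $v,w,s$. By \eqref{2D},
$$
(Y_va)(w,v)-(Y_wa)(v,v)=(v\wedge w)\Lambda_v(a).
$$
We have $a^{-1}=(v\otimes w+w\otimes v)/a(v,w)$. So differentiation of $\det a=k$ gives $(Y_va)(w,v)=s(v\wedge w)Y_vk/(2k)$. Differentiation of $a(v,v)=0$ gives $(Y_wa)(v,v)=-2s\,v\wedge Y_wv$. Therefore
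\begin{equation}\label{RI}
v\wedge Y_wv=(v\wedge w)\left(\frac{\Lambda_v(a)}{2s}-\frac{Y_vk}{4k}\right).
\end{equation}

\smallskip
{\it The case $k>0$.}
We take $v=(1,r)$ and $w=\bar v$ with ${\rm Im}\,r<0$. Since $a$ is bounded and $\det a=k$, the function $r$ stays in a compact subset of the lower half plane. The sign in $s=\pm i\sqrt k$ is constant on a punctured disc. With $z=u_1+iu_2$, we have
$$
Y_w=(1+i\bar r)\partial_z+(1-i\bar r)\partial_{\bar z}+O(|z|).
$$
So on a small punctured disc, \eqref{RI} takes the form
$$
r_{\bar z}=\mu(z,r)\,r_z+h(z,r),\qquad|\mu|\le\mu_0<1,
$$
where $\mu$ and $h$ are smooth in their arguments, also at $z=0$.

Regard $\mu(z,r(z))$ and $h(z,r(z))$ as bounded coefficients, and let $r_0$ be a solution of the resulting linear equation on the whole disc, as in (F3). Then $r-r_0$ is a holomorphic function of $\zeta$ which is bounded near the puncture. Its singularity is removable. Hence $r$ is a H\"older continuous $W^{1,2}$ solution near $0$. Repeated application of the last assertion of (F3) shows that $r$ is smooth, and so is $a$.

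\smallskip
{\it The case $k<0$.}
On the universal cover of a punctured disc, we take $v=(\cos\varphi,\sin\varphi)$ and $w=(\cos\psi,\sin\psi)$. Since $a^{-1}$ is bounded, $|v\wedge w|\geq2\epsilon$ for some $\epsilon>0$. From \eqref{RI}, and from the same equation with $v,w$ exchanged, we obtain
\begin{equation}\label{hyp}
Y_w\varphi=H_1,\qquad Y_v\psi=H_2,\qquad [Y_v,Y_w]=b_1Y_v+b_2Y_w .
\end{equation}
Here $H_i$ and $b_i$ are smooth functions of $(u,\varphi,\psi)$, which are bounded with all their derivatives on the range in question. For $b_i$, this holds because the only derivatives of $\varphi,\psi$ that occur in $[Y_v,Y_w]$ are $Y_w\varphi$ and $Y_v\psi$.

We claim that, for a small fixed $\ell>0$, every point $o$ with $0<|o|\leq\ell$ is joined to the annulus $\{\epsilon\ell\le|u|\le3\ell\}$ by an integral curve of $Y_w$ or $-Y_w$, which is defined on $[0,\ell]$ and avoids the origin. Consider the linear function $\xi(u)=v(o)\wedge u$. Along either curve, up to time $\ell$, we have $|u|\le3\ell$ and $v-v(o)=O(\ell)$, by the first equation of \eqref{hyp}. Hence $Y_w\xi=v\wedge w+O(\ell)$, and $|Y_w\xi|\geq\epsilon$ if $\ell$ is small. Choose the direction in which $|\xi|$ increases. Then $|u|\geq|\xi(u)|\geq\epsilon t$ at time $t$, which proves the claim. The same holds for $Y_v$.

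We now show by induction on $n\geq1$ that the derivatives of $\varphi,\psi$ of order $n$ are bounded near $0$. Over the annulus they are bounded, because $a$ determines $\varphi,\psi$ locally up to additive constants and their order. By \eqref{hyp} and the induction hypothesis, a permutation of the factors in a product of $n$ operators $Y_v,Y_w$ changes its value on $\varphi$ or $\psi$ by a bounded function. If a product contains $Y_w$, we move this factor next to $\varphi$ and use $Y_w\varphi=H_1$. So its value on $\varphi$ is bounded. The same applies to $Y_v$ and $\psi$. Only $Y_v^n\varphi$ and $Y_w^n\psi$ remain. For the former,
\begin{align*}
Y_w(Y_v^n\varphi)&=Y_v^nH_1-\sum_{j=0}^{n-1}Y_v^j(b_1Y_v+b_2Y_w)Y_v^{n-1-j}\varphi\\
&=(\partial_\varphi H_1-nb_1)\,Y_v^n\varphi+O(1).
\end{align*}
Gronwall's inequality along the curves of the claim shows that $Y_v^n\varphi$ is bounded. The function $Y_w^n\psi$ is treated in the same way, and the induction is complete.

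Thus all derivatives of $a$ are bounded on a punctured disc, and $a$ extends smoothly.
\end{proof}

\subsection{Immersions of class $C^{1,1}$}
{\it Necessity.}
Let $f$ be an isometric immersion of class $C^{1,1}_{\rm loc}$ with unit normal $\nu$. Let $e_i$ be a local orthonormal frame with dual forms $\vartheta_i$, and put $\vartheta={}^t(\vartheta_1,\vartheta_2,\vartheta_3,0)$. The orthogonal matrix $F=(f_*e_1,f_*e_2,f_*e_3,\nu)$ is locally Lipschitz, and $df=F\vartheta$. Hence $\Phi=F^{-1}dF$ is skew-symmetric and locally bounded, and
\begin{equation}\label{str}
d\vartheta+\Phi\wedge\vartheta=0,\qquad d\Phi+\Phi\wedge\Phi=0
\end{equation}
in the sense of distributions. The first equation says that $\Phi$ consists of the Levi-Civita connection forms and of the forms $\sum_j\alpha_{ij}\vartheta_j$, with $\alpha$ symmetric. The second says that $\alpha$ satisfies the Gauss equation almost everywhere and the Codazzi equation weakly.

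By \eqref{adj}, we have $\|\adj G\|^2=\|A\|^2\det G$ and $\det G\ge0$ almost everywhere. This gives \eqref{ineq} by continuity. On $\{\det G>0\}$, we have $A=\chi A_0$ with a measurable function $\chi=\pm1$. The map $\xi\mapsto\xi\wedge A_0$ on covectors is injective, since $A_0$ is invertible. So the weak Codazzi equation shows that $d\chi$ is locally bounded, and $\chi$ is locally constant. By Theorem~\ref{AHthm}, $r_1=\cdots=r_6=0$ on the dense set $\{\det G>0\}$, and hence on $M$.

\medskip
{\it Sufficiency.}
We work with analytic germs at a point and use (F4). Write $\det G=h^2s$ with $s$ square-free. By \eqref{ineq} we have $s\geq0$, so $ds=0$ at the zeros of $s$. Since $s$ and its partial derivatives have no common factor, $\dim\{s=0\}\le1$.

Next write $(\adj G)/h=B/b$, where $b$ and the entries of $B$ have no common factor. The inequality \eqref{ineq} becomes $\|B\|^2\leq c_0b^2s$. Thus $B$ vanishes on $\{b=0\}$, and this set also has dimension at most one. We put
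\begin{equation}\label{Adef}
Z=\{bs=0\},\qquad A=\frac{B}{b\sqrt s}.
\end{equation}
Then $A$ is analytic and bounded outside $Z$. It equals $\pm A_0$ where $\det G\neq0$. By Theorem~\ref{AHthm} and continuity, it satisfies the Gauss and Codazzi equations outside $Z$.

An analytic set of dimension at most one does not separate a connected open subset of $M$. Hence two such local fields agree up to a constant sign on each component of the intersection of their neighborhoods. As $M$ is simply connected, the signs can be chosen so that they fit together to one field $A$.

A compact part of $Z$ is covered by $O(\rho^{-1})$ balls of radius $\rho$. Hence there are cut-off functions with values in $[0,1]$ which vanish near it, tend to $1$ almost everywhere, and have gradients of $L^1$-norm $O(\rho)$. Since $A$ is bounded and the Codazzi equation is linear, this equation holds weakly across $Z$.

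Therefore the form $\Phi$ built from $A$ satisfies \eqref{str}. By (F2), locally there is a Lipschitz solution of $dF=F\Phi$ with an orthogonal initial value. It is orthogonal everywhere, because $\Phi$ is skew-symmetric. The form $F\vartheta$ is closed, and its primitive $f$ is a $C^{1,1}$ isometric immersion. It is determined by $A$ up to a rigid motion. By simple connectivity, these local immersions fit together to an immersion of $M$. It is analytic wherever $A$ extends analytically.

\subsection{Analyticity}
The following proposition completes the proof of Theorem~\ref{Analytic}.

\begin{prop}
If $R(p)\neq0$, the field $A$ in \eqref{Adef} extends analytically to a neighborhood of $p$.
\end{prop}

\begin{proof}
We may assume $p\in Z$, so that $\det G(p)=0$. Then $\adj G(p)=0$ by \eqref{ineq}, and $G(p)$ has rank one. Near $p$, the matrix $G$ has a simple analytic eigenvalue $k\neq0$. Choose an analytic orthonormal frame with $Ge_3=ke_3$. Since $A$ commutes with $G=\adj A$, outside $Z$ we have
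$$
G=\begin{pmatrix}G'&0\\0&k\end{pmatrix},\quad
A=\begin{pmatrix}a&0\\0&\lambda\end{pmatrix},\quad
\det a=k,\quad G'=\lambda\adj a .
$$
In particular, $\lambda=\tr(G'a)/(2k)$ is a \textit{linear} function of $a$, whose coefficients are analytic also on $Z$.

For $i,j\leq2$, consider the Codazzi equation $(\nabla_{e_3}\alpha)(e_i,e_j)=(\nabla_{e_i}\alpha)(e_3,e_j)$. Its right hand side contains no derivative of $\alpha$, because $\alpha_{3j}=0$. Hence, outside $Z$,
\begin{equation}\label{ODE}
e_3a=\Lambda_0(a),
\end{equation}
where $\Lambda_0$ is linear with coefficients analytic near $p$.

Take a small analytic coordinate cube $(u_1,u_2,u_3)$ centered at $p$ with $e_3=\partial_3$. Write $e_i=Y_i+\beta_i\partial_3$ for $i=1,2$, where $Y_i$ is tangent to the slices $u_3={\rm const}$. We use \eqref{ODE} to eliminate $\partial_3a$ from the equations $(\nabla_{e_1}\alpha)(e_2,e_j)=(\nabla_{e_2}\alpha)(e_1,e_j)$. This gives a system of the form \eqref{2D} on each slice.

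Near $p$, the function $u_3$ is either zero or strictly monotone on each arc of $Z$. So a slice $u_3={\rm const}\neq0$ meets $Z$ in finitely many points. By Lemma~\ref{Rem}, $a$ extends smoothly to this slice. Solving the linear equation \eqref{ODE} with these initial values, we obtain a smooth matrix on the whole cube. It coincides with $a$ on every $u_3$-line that misses $Z$, and such lines fill a dense subset. Hence $A$ has a smooth extension.

By \eqref{Adef}, the product of any two entries of $A$ is a quotient of analytic functions. It is smooth, and hence analytic by (F4). Some entry of $A$ is non-zero at $p$, because $G(p)\neq0$. This entry is analytic, and then so are all the others.
\end{proof}

\section{Applications and examples}

\subsection{Compact manifolds}
Among the closed hypersurfaces of $\R^4$, only the strictly convex ones satisfy $|\Rt|\neq0$ everywhere. Theorem~\ref{Analytic} has no such restriction.

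\begin{cor}\label{Compact}
A closed, connected, simply connected, real analytic Riemannian $3$-manifold admits a $C^{1,1}$ isometric immersion into $\R^4$ if and only if $|\Rt|\not\equiv0$, $r_1=\cdots=r_6=0$, and \eqref{ineq} holds in orthonormal frames for some $c_0>0$.
\end{cor}

\begin{proof}
We only have to show that an immersion forces $|\Rt|\not\equiv0$. Every height function has a maximum, so the Gauss map into $\R P^3$ is surjective. This map is Lipschitz. By the area formula, its Jacobian $|\det A|$ is non-zero on a set of positive measure. Now use \eqref{adj}.
\end{proof}

\subsection{A metric excluded by the new obstruction}

\begin{exam}
On the set $\{te^{2(u+v)}>1\}$, consider
$$
g=h_1^2du^2+h_2^2dv^2+dt^2,\qquad h_1=tb+b^{-1},\quad h_2=tb-b^{-1},\quad b=e^{u+v}.
$$
Since $\partial_vh_1=h_2$ and $\partial_uh_2=h_1$, the orthonormal frame along the coordinate lines satisfies
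$$
\nabla e_1=(dv-du)e_2-b\,du\,e_3,\qquad \nabla e_3=b\,du\,e_1+b\,dv\,e_2 .
$$
It follows that $\Rt$ has rank one, with $\Delta=\R e_3$, $k=-b^2/(h_1h_2)$ and $C_{e_3}=-{\rm diag}(b/h_1,b/h_2)$. Thus $\delta>0$. The conditions of Weise, Thomas and Rivertz hold. Moreover, by the proof of Lemma~\ref{Flat}, near any point there is a solution of the Gauss equation that satisfies the Codazzi equation at that point.

By \eqref{Sym}, a solution must have $A\partial_u=\xi_1e_1$ and $A\partial_v=\xi_2e_2$. The Gauss and Codazzi equations are
$$
\xi_1\xi_2=-b^2,\qquad\partial_t\xi_i=0,\qquad
\partial_v\xi_1=\xi_2,\qquad\partial_u\xi_2=\xi_1 .
$$
The ratio $\rho=\xi_1/\xi_2$ is a projective coordinate, and admissibility means $\rho<0$. Our Riccati system is
$$
\partial_u\rho=2\rho(1-\rho),\qquad \partial_v\rho=2(1-\rho),\qquad\partial_t\rho=0 .
$$
Its curvature $Q$ is a non-zero multiple of $(\rho-1)^2$, whose only zero is not admissible. Hence no open subset can be isometrically embedded into $\R^4$.
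\end{exam}

\subsection{Sharpness of the theorems}
We use the fact, proved in \S5.2 without analyticity, that the shape operator of a $C^{1,1}$ isometric immersion is $\pm A_0$ with a locally constant sign on $\{|\Rt|>0\}$.

\begin{exam}\label{ExSmooth}
Let $(L,g_0)$ be a small disc of curvature $1$. Let $f_+:L\to\R^3$ be its embedding as a part of the round sphere, and let $f_-$ be an isometric embedding without umbilics, for instance into a spindle-shaped surface of revolution. Denote their unit normals by $\nu_\pm$ and their shape operators by $A_\pm$. Put $\phi(z)=e^{-1/z^2}$, $\phi(0)=0$. For small $|z|$, the hypersurfaces $(f_\pm+\phi(z)\nu_\pm,\,z)$ of $\R^4$ have the metrics
$$
g_\pm=g_0\bigl((I-\phi A_\pm)\cdot,(I-\phi A_\pm)\cdot\bigr)+(1+\phi'^2)dz^2 .
$$
These agree to infinite order along $z=0$. So we obtain a smooth metric $g$ by taking $g_+$ for $z\geq0$ and $g_-$ for $z\leq0$.

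At every point, $g$ has the infinite jet of the metric of a hypersurface. Its curvature vanishes nowhere, and it satisfies Rivertz's equalities and \eqref{ineq}. The direction $\partial_z$ is principal, with principal curvature $\pm\phi''(1+\phi'^2)^{-3/2}$. Thus $|\Rt|>0$ for small $z\neq0$.

Suppose that there is a $C^{1,1}$ isometric immersion near a point of $\{z=0\}$. On each side, its second fundamental form is that of the above hypersurface up to sign. In particular $\alpha_{zj}=0$ for $j$ tangent to $L$. The weak Codazzi equation then shows that $\partial_z\alpha_{ij}$ is bounded for $i,j$ tangent to $L$. Hence $A_+=\pm A_-$, which is false.

Thus no pointwise condition on $R,\nabla R,\nabla^2R,\dots$ characterizes the smooth metrics that are embeddable at every point. The example also shows that Theorem~\ref{Analytic} fails for smooth metrics, even when $|\Rt|\neq0$ on a dense set.
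\end{exam}

\begin{exam}
The inequality \eqref{ineq} cannot be weakened to $|\Rt|\geq0$. Put $h=1+(u^2+v^2)/2$, and consider the analytic metric
$$
g=d(th)^2+h^2dt^2+du^2+dv^2 .
$$
For $t\neq0$, it is induced by the map $(th\,e^{i\log|t|},u,v)\in\mathbb C\times\R^2$. By continuity, $|\Rt|\geq0$ and $r_1=\cdots=r_6=0$ everywhere. Along $u=v=0$, the principal curvatures are
$$
\frac1{\sqrt2\,t},\qquad-\frac t{\sqrt2},\qquad-\frac t{\sqrt2}.
$$
Hence $|\Rt|\not\equiv0$ and $R(0)\neq0$, while $A_0$ is unbounded. So no neighborhood of the origin admits a $C^{1,1}$ isometric immersion.
\end{exam}

\begin{exam}
Analyticity of the immersion may fail where $R=0$, as is known for surfaces (cf.\ \cite{I}). The graph of $|u|^3$ over $\R^3$ has the analytic metric
$$
g=|du|^2+9|u|^2\langle u,du\rangle^2 ,
$$
with $|\Rt|>0$ for $u\neq0$ and $R(0)=0$. It satisfies the conditions of Theorem~\ref{Analytic}. Since a punctured ball is connected, any $C^2$ isometric immersion near the origin has $\alpha_{22}=\pm3|u_1|/\sqrt{1+9u_1^4}$ along the $u_1$-axis, with a constant sign. Therefore none is of class $C^3$.
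\end{exam}

\end{document}
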